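\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=.95in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
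\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\inc}{\subseteq}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Bas}{Bas}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title[Exact support loci and non-vanishing]{Exact cohomological support loci and non-vanishing in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe exactly the Frobenius stable cohomological support loci of a Cartier module on an arbitrary abelian variety, and we determine when these loci always have a finite description and when they are always nested. We also show that a normal proper variety $X$ satisfies $H^j(X,\cO_X)\neq0$ for all $j$ up to its Albanese dimension, and we give sharp lower bounds for the Frobenius stable part of these groups. For instance, if $X$ has maximal Albanese dimension and $\Alb(X)$ is ordinary or simple, of $p$--rank $r$, then $\dim S^0(X,\omega_X)\geq r-\dim X+1$.
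\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model from characteristic zero}

Let $A$ be an abelian variety of dimension $g$ with dual $\hA$. A coherent sheaf $\cM$ on $A$ has cohomological support loci
\[ V^i(\cM)=\{\alpha\in\hA \mid H^i(A,\cM\otimes\cP_\alpha)\neq0\}. \]
Over the complex numbers, and for $\cM$ a direct image of a canonical bundle, these are very rigid \cite{GL87,GL91,Sim93,Hac04}. The locus $V^i$ has codimension at least $i$, it contains $V^{i+1}$, and it is a finite union of \emph{torsion cosets}, that is, of translates of abelian subvarieties by torsion points.

The Albanese morphism of a smooth complex projective variety $X$ also forces cohomology to exist. By wedging one-forms and using Hodge symmetry, one finds that $H^j(X,\cO_X)\neq0$ for all $j$ up to the Albanese dimension. If this dimension is maximal, then moreover $h^0(X,\omega_X)\geq\dim\Alb(X)-\dim X+1$.

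\subsection{What is known in positive characteristic}

From now on the characteristic is $p>0$, and $q=p^s$. The codimension bound for $V^i$ is then false \cite{Fil18}. Hacon and Patakfalvi \cite{HP16,HP22} discovered that it survives for \emph{Cartier modules}, which are coherent sheaves $\cM$ with a map $F^s_*\cM\to\cM$, provided that one passes to the limit along Frobenius. The relevant invariants are
\[ h^i_F(\cM,\alpha)=\dim\varprojlim_e H^i(A,F^{es}_*\cM\otimes\cP_\alpha),\qquad W^i_F(\cM)=\{\alpha\in\hA\mid h^i_F(\cM,\alpha)\neq0\}. \]
The most precise general result about them that we know of is due to Baudin \cite[Theorem A]{Bau25a}, and refines \cite[Theorem 1.1]{HP22}. He constructs closed subsets $W^i=q(W^i)$ and $Z^i$, of codimensions at least $i$ and $i+1$, such that
\begin{equation}\label{eq:sandwich}
\Big(\bigcup_{e\geq0}q^{-e}W^i\Big)\setminus\{\alpha\mid q^e\alpha\in Z^i\text{ for infinitely many }e\}\ \inc\ W^i_F(\cM)\ \inc\ \bigcup_{e\geq0}q^{-e}W^i.
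\end{equation}
When $A$ has no supersingular factor, $W^i$ is a union of torsion cosets by \cite{PR04}. However, $Z^i$ has no such structure, and it may contain entire components of $W^i$. So \eqref{eq:sandwich} does not say what kind of set $W^i_F$ is. As for nestedness, it is shown in \cite[Section 4]{Bau25a} that for ordinary $A$, the \emph{torsion} points of $W^{i+1}_F$ lie in $W^i_F$.

From these results Baudin deduces that a normal proper variety $X$ of maximal Albanese dimension has $H^0(X,\omega_X)\neq0$. If $X$ is generically finite over a subvariety of an ordinary abelian variety, he also obtains that the Cartier stable part $S^0(X,\omega_X)$ is non-zero \cite[Theorem C]{Bau25a}. Further applications of the theory are in \cite{Bau23,Bau25b,Bau25c}.

\subsection{New results}

Our first aim is to replace \eqref{eq:sandwich} by an exact description. Call a subvariety $T\inc\hA$ \emph{periodic} if $p^nT=T$ for some $n>0$. The finite union $S=\bigcup_e q^eT$ is then called a \emph{cycle}. The \emph{basin} of a finite union of cycles $S$ is $\Bas(S)=\bigcup_{e\geq0}q^{-e}S$. We will see that for every point $\alpha$, the limit set
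\[ O(\alpha)=\bigcap_{n\geq0}\overline{\{q^e\alpha\mid e\geq n\}} \]
is a cycle. A Cartier module $\cM$ attaches to each cycle $S$ a number $h^i(S)$, namely the value of $h^i_F(\cM,-)$ at the generic points of $S$. Finally, let $A^{\iso}$ be the largest abelian subvariety of $A$ that is isogenous to one defined over $\overline{\bF}_p$.

\begin{thmletter}[Theorems \ref{thm:loci} and \ref{thm:finite}, Example \ref{ex:infinite}]\label{thmA}
Let $A$ be any abelian variety, and let $\cM$ be a Cartier module on $A$.
\begin{enumerate}
\item For every $\alpha\in\hA$ we have $h^i_F(\cM,\alpha)=h^i(O(\alpha))$.
\item The union $\Sigma^i$ of all cycles with $h^i(S)\neq0$ is closed of codimension at least $i$, and it lies in $V^j(\cM)$ for all $0\leq j\leq i$. The set $W^i_F(\cM)$ lies in $\Bas(\Sigma^i)$ and contains the very general points of \emph{every} component of $\Sigma^i$.
\item If $A$ contains no supersingular abelian surface, then $h^i_F(\cM,\alpha)$ depends only on the smallest torsion coset containing $\alpha$.
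\item If $A^{\iso}$ is supersingular or has dimension at most one, then each level set of $h^i_F(\cM,-)$ is a finite Boolean combination of basins. On every other abelian variety, there is a Cartier module for which $W^0_F$ is not of this form.
\end{enumerate}
\end{thmletter}

For example, if $A$ is simple, then $h^0_F(\cM,\alpha)$ takes the same value at all non-torsion points. Parts (3) and (4) are the analogue of the theorem of Green--Lazarsfeld and Simpson for the loci $W^i_F$ themselves.

The question of nestedness also has a complete answer.

\begin{thmletter}[Theorem \ref{thm:propagation}, Example \ref{ex:gaps}]\label{thmB}
Let $A$ have dimension $g$ and $p$--rank $r$, and let $i\geq0$. The inclusion $W^{i+1}_F(\cM)\inc W^i_F(\cM)$ holds for all Cartier modules $\cM$ on $A$ if and only if $i\geq g-r$. In particular, if $A$ is ordinary, then $W^g_F\inc\dots\inc W^1_F\inc W^0_F$.
\end{thmletter}

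We now turn to non-vanishing. Let $X$ be a normal proper variety with Albanese morphism $a\colon X\to A$. For an abelian subvariety $B\inc A$, write $r(B)$ for its $p$--rank and $d_B$ for the dimension of the image of $X$ in $A/B$. Set
\[ \rho(X)=\min_{B\inc A}\big(r(B)+d_B\big). \]

\begin{thmletter}[Theorems \ref{thm:coherent} and \ref{thm:bounds}]\label{thmC}
Let $X$ be a normal proper variety of dimension $d$. Put $r=r(\Alb(X))$ and $\rho=\rho(X)$.
\begin{enumerate}
\item We have $H^j(X,\cO_X)\neq0$ for all $0\leq j\leq\dim a(X)$.
\item For $1\leq j\leq\rho$, the part of $H^j(X,\cO_X)$ on which Frobenius is bijective has dimension at least
\[ \binom{\rho}{j}+(r-\rho)\binom{\rho-1}{j-1}. \]
This is sharp for all $r\geq\rho\geq j\geq1$.
\item If $\rho=d$, then $\dim S^0(X,\omega_X)\geq r-d+1\geq1$.
\end{enumerate}
\end{thmletter}

The first assertion of \cite[Theorem C]{Bau25a} is the case $j=\dim a(X)=d$ of (1). The second follows from (3), since its hypothesis implies $\rho=d$ (Remark \ref{rem:rho}). But the condition $\rho=d$ is much weaker than that hypothesis. If $\Alb(X)$ is simple and $X$ has maximal Albanese dimension, it only says that $r\geq d$, and $X$ need not have any non-constant map to an ordinary abelian variety. No separability assumption is made anywhere.

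One question is left open. We do not know whether $h^0(X,\omega_X)\geq\dim\Alb(X)-d+1$ holds for every $X$ of maximal Albanese dimension. Theorem \ref{thmC} gives this when $\Alb(X)$ is ordinary.

\subsection{Methods and their sources}

Theorem \ref{thmA} combines the $V$--modules of \cite{HP22,Bau25a} with the dynamical Mordell--Lang property for multiplication by $p$. We derive the latter from the theorems of Hrushovski and Moosa--Scanlon and a unit equation. This method comes from \cite{CGSZ21} (see also \cite{GOSS20}), and we claim no novelty for it. Theorem \ref{thmB} is proved by restricting to a formal torus on which the Verschiebung is invertible.

For Theorem \ref{thmC} we run Hacon's proof of generic vanishing \cite{Hac04} on the absolute integral closure of $X$, where the vanishing theorems of Hochster--Huneke and Bhatt apply. We transfer the result to cohomology with coefficients in a completed group ring, a device used for generic vanishing over $\mathbb{C}$ in \cite{BSS18}. A weight argument, in the spirit of Deligne's principle that purity implies formality, then produces non-zero cup products. This step is modelled on Catanese's theorem about one-forms on K\"ahler manifolds \cite{Cat91}.

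\subsection{Notations}

\begin{itemize}
\item The ground field $k$ is algebraically closed of characteristic $p>0$, and $F$ is the absolute Frobenius. We fix $s>0$ and put $q=p^s$.
\item Varieties are integral and subvarieties are closed. Points are closed unless they are called scheme-theoretic or generic.
\item The abelian variety $A$ has dimension $g$ and $p$--rank $r$. The Poincar\'e bundle on $A\times\hA$, and all its pullbacks, are written $\cP$.
\item An integer also denotes the corresponding endomorphism of an abelian variety, and $q^{-e}S$ is the preimage of $S$ under $q^e$.
\item Cohomology of a variety with finite or $p$--adic coefficients is \'etale cohomology.
\end{itemize}

\section{Preliminaries}

\subsection{Cartier modules and $V$--modules}

Let $V\colon\hA\to\hA$ be the absolute Verschiebung. It is finite, flat, additive and semilinear over $k$, and $V\circ F=p$. Put $\varphi=V^s$, so that $\varphi$ acts on scheme-theoretic points as multiplication by $q$. If $L$ is an ample line bundle, then $\varphi^*L$ is numerically equivalent to $L^{\otimes q}$. Hence $\varphi^*L\otimes L^{-1}$ is ample.

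A \emph{$V$--module} is a coherent sheaf $\cN$ on $\hA$ together with a map $\theta\colon\cN\to\varphi^*\cN$. Its iterates are written $\theta^e\colon\cN\to\varphi^{e*}\cN$, and $\cN$ is \emph{nilpotent} if one of them is zero. For a scheme-theoretic point $x$, put
\[ h^i(\cN,x)=\dim_{k(x)}\varinjlim_e\Tor_i(\varphi^{e*}\cN,k(x)). \]
By flatness of $\varphi$,
\begin{equation}\label{eq:basechange}
\Tor_i(\varphi^{e*}\cN,k(x))=\Tor_i(\cN,k(q^ex))\otimes_{k(q^ex)}k(x),
\end{equation}
compatibly with the transition maps. Thus $h^i(\cN,x)$ is finite and equals $h^i(\cN,qx)$. In particular it has the same value at all generic points of a cycle $S$. We denote this value by $h^i(S)$.

\begin{thm}[{\cite{HP16,HP22}, \cite[Theorem B and Sections 2.2, 3.1, 3.3]{Bau25a}}]\label{thm:FM}
Let $\cM$ be a Cartier module on $A$. Put $\cK=(-1)^*\FM_A(\cM)$, where $\FM_A$ is the symmetric Fourier--Mukai transform, and put $\cN=\cH^0(\cK)$.
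\begin{enumerate}
\item The complex $\cK$ lies in degrees $\leq0$, and $H^{-i}(\cK\otimes^Lk(\alpha))$ is dual to $H^i(A,\cM\otimes\cP_\alpha)$.
\item The Cartier structure induces a map $\cK\to\varphi^*\cK$, for which $\cH^j(\cK)$ is nilpotent if $j\neq0$. Moreover $h^i_F(\cM,\alpha)=h^i(\cN,\alpha)$ for all $\alpha\in\hA$.
\item Every $V$--module arises as $\cN$ for some $\cM$, up to a morphism with nilpotent kernel and cokernel. Such a morphism does not change the numbers $h^i$.
\end{enumerate}
\end{thm}

\subsection{Periodic subvarieties}

Let $G$ be an abelian variety. A subvariety $T\inc G$ is \emph{preperiodic} if there are only finitely many distinct $p^eT$. The periodic points are the torsion points of order prime to $p$. They are dense in every periodic subvariety, by the density of periodic points of polarized endomorphisms \cite[Theorem 5.1]{Fak03}.

\begin{rem}\label{rem:reduction}
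Let $f\colon G\to G'$ be either a homomorphism with finite kernel, or the quotient by an abelian subvariety that stabilizes $T$. Then $p^eT$ is a component of $f^{-1}(p^ef(T))$, so $T$ is preperiodic if and only if $f(T)$ is. Dividing by the largest abelian subvariety that stabilizes $T$ makes the stabilizer finite, and homomorphisms with finite kernel keep it finite. Note also that a surjection $G\to G'$ maps $G^{\iso}$ onto $(G')^{\iso}$, by Poincar\'e reducibility.
\end{rem}

We will use the following three results as black boxes.

\begin{thm}\label{thm:diophantine}
Let $T\inc G$ be a subvariety with finite stabilizer.
\begin{enumerate}
\item \textup{(Pink--Roessler \cite[Theorem 3.1]{PR04}.)} If $T$ is periodic, then it lies in a translate of a (possibly zero) supersingular abelian subvariety.
\item \textup{(Hrushovski \cite[Theorem 1.1]{Hru96}.)} Let $\Delta\inc G(k)$ be a finitely generated subgroup, or the prime-to-$p$ torsion subgroup. If $T\cap\Delta$ is dense in $T$, then $T$ lies in a translate of $G^{\iso}$.
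\item \textup{(Moosa--Scanlon \cite[Theorem B]{MS04}.)} Suppose that $G$ is defined over a finite field, with Frobenius endomorphism $\pi$. Let $\Delta\inc G(k)$ be a finitely generated $\bZ[\pi]$--submodule. Then $T\cap\Delta$ is a finite union of sets of the form
\[ \Big\{\gamma_0+\sum_{l=1}^m\pi^{\delta_ln_l}\gamma_l\ \Big|\ n_1,\dots,n_m\in\bN\Big\}+\Delta', \]
where $\gamma_l\in G(k)$, $\delta_l\in\bN$ and $\Delta'\inc\Delta$ is a subgroup.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:linear}
If $G$ contains no supersingular abelian surface, then its periodic subvarieties are torsion cosets.
\end{cor}
\begin{proof}
The hypothesis passes to quotients, so we may assume that the stabilizer is finite. By Theorem \ref{thm:diophantine}(1) the subvariety is then a point, and a periodic point is torsion.
\end{proof}

\section{Cohomological support loci}

\subsection{Orbits of multiplication by $p$}

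To control the error term in \eqref{eq:sandwich}, we need to know which subvarieties an orbit can visit infinitely often.

\begin{prop}\label{prop:orbit}
Let $G$ be an abelian variety, let $\alpha\in G$ and let $E\inc\bN$ be infinite. If the closure $T$ of $\{p^e\alpha\mid e\in E\}$ is irreducible, then it is preperiodic.
\end{prop}
\begin{proof}
By Remark \ref{rem:reduction}, we may assume that $T$ has finite stabilizer. If $T$ is a point, then $\alpha$ is torsion and we are done. So assume that $\dim T>0$. By Theorem \ref{thm:diophantine}(2), we have $(p^e-p^{e'})\alpha\in G^{\iso}$ for $e,e'\in E$. After multiplying by an integer and applying an isogeny, we may therefore assume that $G$ is defined over a finite field $\bF_Q$. Let $\pi$ be its Frobenius endomorphism.

Apply Theorem \ref{thm:diophantine}(3) to $\Delta=\bZ[\pi]\alpha$. We may shrink $E$, without changing $T$, so that all $p^e\alpha$ with $e\in E$ lie in a single set of the stated form. This set is dense in $T$ and stable under $\Delta'$, so $\Delta'$ is finite.

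The operator $\pi$ acts semisimply on $G(k)\otimes_{\bZ}\overline{\bQ}$, with finitely many eigenvalues, all of absolute value $Q^{1/2}$. Let $\lambda$ be an eigenvalue for which $\alpha$ has a non-zero component. Choose a linear form that vanishes on the other eigenspaces and takes the value $1$ on $\alpha$. Applying it gives constants $c_l\in\overline{\bQ}$ such that
\[ p^e=c_0+\sum_{l=1}^mc_l\lambda^{\delta_ln_l(e)}\qquad\text{for all }e\in E. \]
For each $e$, choose a minimal set of terms on the right with sum $p^e$. The same set of indices occurs for infinitely many $e$. Dividing by $p^e$ gives solutions of $x_1+\dots+x_t=1$ with no vanishing subsum, in a fixed finitely generated subgroup of $\overline{\bQ}^\times$. There are only finitely many such solutions \cite{Eve84}. Comparing two values of $e$ with the same solution, we get $\lambda^a=p^b$ for some non-zero integers $a,b$. Taking absolute values shows that $\lambda^{2a}=Q^a$.

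Hence $(\pi^{2a}-Q^a)\alpha$ is torsion for sufficiently divisible $a>0$. Replacing $\alpha$ and $T$ by a multiple, we may assume that it is zero. Write $\Phi=\pi^{2a}$ and $p^n=Q^a$. Then $\Phi=p^n$ on the closed subgroup generated by $\alpha$, and this subgroup contains $T$. Shrinking $E$ to a congruence class modulo $n$, we see that $T$ is the closure of a set $\{\Phi^j\beta\mid j\in J\}$ for some point $\beta$. Since $\dim T>0$, this remains true after removing finitely many elements of $J$.

Choose a finitely generated extension $K$ of $\bF_Q$ with $\beta\in G(K)$. For every $j$, the $K^{p^j}$--rational points are dense in $T$. So the smallest field of definition of $T$ lies in $\bigcap_jK^{p^j}$, which is finite. Thus $T=\Phi^cT=p^{nc}T$ for some $c>0$.
\end{proof}

\begin{cor}\label{cor:limit}
For every $\alpha\in\hA$, the limit set $O(\alpha)$ is a cycle. Each dense open subset of $O(\alpha)$ contains $q^e\alpha$ for all $e\gg0$.
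\end{cor}
\begin{proof}
Let $T$ be a subvariety of minimal dimension that contains $q^e\alpha$ for infinitely many $e$. By minimality these points are dense in $T$, so $T$ is preperiodic by Proposition \ref{prop:orbit}. Let $S$ be the cycle formed by the $q^eT$ with $e\gg0$. It contains $q^e\alpha$ for all $e\gg0$. A nowhere dense closed subset of $S$ has dimension less than $\dim T$, so it contains $q^e\alpha$ for only finitely many $e$. In particular, the closure of any tail of the orbit contains a component of $S$. Being stable under $q$, it contains all of $S$. Hence $S=O(\alpha)$.
\end{proof}

Note that if $S$ is a finite union of cycles, then $\alpha\in\Bas(S)$ if and only if $O(\alpha)\inc S$.

\subsection{The exact description}

Fix a Cartier module $\cM$ on $A$ and an integer $i\geq0$. Let $\cK$ and $\cN$ be as in Theorem \ref{thm:FM}. Here are the first three parts of Theorem \ref{thmA}.

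\begin{thm}\label{thm:loci}
The following statements hold.
\begin{enumerate}
\item For every $\alpha\in\hA$, we have $h^i_F(\cM,\alpha)=h^i(O(\alpha))$.
\item The union $\Sigma^i$ of all cycles $S$ with $h^i(S)\neq0$ is a finite union of such cycles. It has codimension at least $i$, and it lies in $V^j(\cM)$ for $0\leq j\leq i$. The set $W^i_F(\cM)$ lies in $\Bas(\Sigma^i)$ and contains the very general points of each component of $\Sigma^i$.
\item If $A$ contains no supersingular abelian surface, then $O(\alpha)$, and hence $h^i_F(\cM,\alpha)$, depends only on the smallest torsion coset containing $\alpha$.
\end{enumerate}
\end{thm}

The function $h^i(\cN,-)$ need not be constructible. The next lemma serves as a substitute.

\begin{lem}\label{lem:generic}
Every cycle $S$ has a dense open subset $U$ such that, for all scheme-theoretic points $x\in S$:
\begin{enumerate}
\item if $q^ex\in U$ for infinitely many $e$, then $h^i(\cN,x)\leq h^i(S)$;
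\item if $q^ex\in U$ for all $e\gg0$, then $h^i(\cN,x)=h^i(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $h=h^i(S)$ and $E_e(x)=\Tor_i(\varphi^{e*}\cN,k(x))$. Let $t_n(x)$ be the rank of $E_0(x)\to E_n(x)$. By \eqref{eq:basechange}, the map $E_e(x)\to E_{e+n}(x)$ has rank $t_n(q^ex)$.

Let $\eta$ be a generic point of $S$. The images of the spaces $E_e(\eta)$ in their colimit increase with $e$. Their dimensions are periodic in $e$, because $\eta$ is periodic. So each of these images is the whole colimit, and $t_n(\eta)=h$ for $n\gg0$. Fix $n>0$ such that $t_n(\eta)=t_{2n}(\eta)=h$ for all generic points $\eta$ of $S$.

The functions $t_n$ and $t_{2n}$ are the ranks of maps induced on fibre cohomology by morphisms of perfect complexes, so they are constructible. Let $U\inc S$ be a dense open subset on which both equal $h$.

In case (1), the map $E_e(x)\to E_{e+n}(x)$ has rank $h$ for infinitely many $e$, so the colimit has dimension at most $h$. In case (2), let $I_e$ be the image of this map. For $e\gg0$ it has dimension $h$, and $I_e\to I_{e+n}$ has rank $t_{2n}(q^ex)=h$. These maps are therefore isomorphisms, and the colimit has dimension $h$.
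\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loci}]
Part (1) follows from Corollary \ref{cor:limit} and Lemma \ref{lem:generic}(2), applied to $S=O(\alpha)$.

For (2), let $\Sigma$ be the closure of $\Sigma^i$. Then $q\Sigma=\Sigma$, so $q$ permutes the components of $\Sigma$. Let $S$ be a cycle formed by such components. Choose $U\inc S$ as in Lemma \ref{lem:generic}, small enough to be open in $\Sigma$. Some cycle $S'$ with $h^i(S')\neq0$ meets $U$, so one of its generic points lies in $U$. This point is periodic, so $h^i(S)\geq h^i(S')>0$ by Lemma \ref{lem:generic}(1). Thus $\Sigma^i=\Sigma$ is a finite union of cycles with $h^i\neq0$.

By (1), we have $W^i_F(\cM)\inc\Bas(\Sigma^i)$. By Lemma \ref{lem:generic}(2), the set $W^i_F(\cM)$ contains $S\cap\bigcap_eq^{-e}U$, which is a countable intersection of dense open subsets of $S$.

Let $x$ be a generic point of $\Sigma^i$. Since $h^i(\cN,x)\neq0$, some module over the regular local ring $\cO_{\hA,x}$ has non-zero $\Tor_i$. Hence $x$ has codimension at least $i$. Suppose that $x\notin V^j(\cM)$ for some $0\leq j\leq i$. Then the minimal free complex representing $\cK_x$ is zero in degree $-j$. Its part in degrees $<-j$ is thus a direct summand, and this summand maps to zero in $\cN_x$. It follows that
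\[ H^{-i}(\varphi^{e*}\cK\otimes^Lk(x))\longrightarrow\Tor_i(\varphi^{e*}\cN,k(x)) \]
vanishes for $e=0$, and hence for every $e$ with $q^ex=x$. By Theorem \ref{thm:FM}(2), these maps induce an isomorphism on colimits. This contradicts $h^i(\cN,x)\neq0$.

For (3), let $T$ be the smallest torsion coset containing $\alpha$. It is preperiodic; let $S$ be the cycle formed by the $q^eT$ with $e\gg0$. Clearly $O(\alpha)\inc S$. Conversely, $q^{-e}O(\alpha)$ contains $\alpha$ for $e\gg0$, and it is a finite union of torsion cosets by Corollary \ref{cor:linear}. So it contains $T$, and $S\inc O(\alpha)$.
\end{proof}

Infinitely many cycles may contribute to the description above. We now give a condition under which finitely many suffice.

\begin{thm}\label{thm:finite}
Assume that $A^{\iso}$ is supersingular or has dimension at most one. Then each level set of $h^i_F(\cM,-)$ is a finite Boolean combination of basins of cycles.
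\end{thm}
\begin{proof}
We first claim that a subvariety $T\inc\hA$ whose periodic points are dense is periodic. It suffices to show that $T$ is preperiodic. Indeed, the cycle formed by the $q^eT$ with $e\gg0$ then contains all periodic points of $T$, so it has $T$ as a component.

The hypothesis on $A$ holds for all quotients of $\hA$. By Remark \ref{rem:reduction} and Theorem \ref{thm:diophantine}(2), we may divide by the stabilizer, multiply by an integer and apply an isogeny, so that $T$ lies in an abelian variety $G$ defined over a finite field. Here $G$ is supersingular or has dimension at most one, and the torsion points are still dense in $T$. If $\dim G\leq1$, then $T$ is a torsion point or $G$, so it is preperiodic. If $G$ is supersingular, a power of its Frobenius endomorphism is a power of $p$. Since the torsion points are dense in $T$, it is defined over a finite field, and so it is periodic. This proves the claim.

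We now show, by induction on the dimension of a cycle $S$, that the level sets of $h^i_F(\cM,-)$ in $\Bas(S)$ have the required form. The theorem is the case $S=\hA$. Take $U\inc S$ as in Lemma \ref{lem:generic}, and let $Z$ be the closure of the set of periodic points of $S\setminus U$. By the claim, the components of $Z$ are periodic. They generate cycles $S_1,\dots,S_n\inc S$ of smaller dimension.

Let $\alpha\in\Bas(S)$ lie in no $\Bas(S_l)$. A component of $O(\alpha)$ contained in $S\setminus U$ would lie in $Z$, because its periodic points are dense. This would force $O(\alpha)\inc S_l$ for some $l$. So $U\cap O(\alpha)$ is dense in $O(\alpha)$, and $h^i_F(\cM,\alpha)=h^i(S)$ by Corollary \ref{cor:limit} and Lemma \ref{lem:generic}(2). On each $\Bas(S_l)$ we apply the induction hypothesis.
\end{proof}

\subsection{Inclusions between the loci}

The positive half of Theorem \ref{thmB} follows from a stronger numerical statement.

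\begin{thm}\label{thm:propagation}
Let $\cM$ be a Cartier module on $A$ and let $\alpha\in\hA$. Then the numbers $h^{g-r+j}_F(\cM,\alpha)$, for $j\geq0$, are the Betti numbers of a finitely generated module over a regular local ring of dimension $r$. In particular, $W^{i+1}_F(\cM)\inc W^i_F(\cM)$ for all $i\geq g-r$.
\end{thm}
\begin{proof}
Let $x$ be a generic point of $O(\alpha)$. By Theorem \ref{thm:loci}(1), we may work with the numbers $h^i(\cN,x)$. Replacing $\varphi$ and $\theta$ by iterates, we may assume that $\varphi(x)=x$. Then $\varphi$ induces a finite embedding $k(x)\to k(x)$. Extend it to an automorphism $\tau$ of an algebraic closure $\kappa$ of $k(x)$.

The multiplicative part of the formal group of $\hA$ is a formal subgroup $\Spf k[[u_1,\dots,u_r]]$, on which $\varphi$ is an automorphism. Put $R=\kappa[[u_1,\dots,u_r]]$. Let $\iota\colon\Spec R\to\hA$ be the sum of the point $x$ and the tautological point of this subgroup. Let $\psi$ be the automorphism of $\Spec R$ given by $\tau$ on $\kappa$ and by $\varphi$ on $k[[u_1,\dots,u_r]]$. Since $\varphi$ is additive, $\varphi\circ\iota=\iota\circ\psi$.

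The map $\iota$ is a regular closed immersion of codimension $g-r$ into the spectrum of the completed local ring of $\hA_\kappa$ at $x$, followed by a flat map. So the minimal free complex $P_\bullet$ representing $L\iota^*\cN$ has no homology in degrees $>g-r$. The map $\theta$ gives a chain map $P_\bullet\to\psi^*P_\bullet$. We view it as an endomorphism $f$ of $P_\bullet$ that is semilinear with respect to an automorphism of $R$.

Let $\fm$ be the maximal ideal of $R$. By Fitting's lemma, each $P_i/\fm^nP_i$ is uniquely the direct sum of a submodule on which $f$ is bijective and a submodule on which $f$ is nilpotent. These decompositions are compatible with the differentials and with changing $n$. In the limit, the bijective parts form a direct summand $P'_\bullet$ of $P_\bullet$. Since $P_i/\fm P_i=\Tor_i(\cN,k(x))\otimes\kappa$, the rank of $P'_i$ is $h^i(\cN,x)$.

The complex $P'_\bullet$ is minimal and has no homology in degrees $>g-r$. So $P'_{\geq g-r}$ is a minimal free resolution, which proves the first assertion. The second follows because a minimal resolution stops at its first zero term.
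\end{proof}

For ordinary $A$, the alternating sum of these Betti numbers is the rank of a module. This recovers the inequality $\chi_{ss}(A,\cM)\geq0$ of \cite{Bau25b}.

\subsection{Examples}

The next two examples show that Theorems \ref{thm:finite} and \ref{thm:propagation} are optimal, and so complete the proofs of Theorems \ref{thmA} and \ref{thmB}. By Theorem \ref{thm:FM}(3), it is enough to construct $V$--modules.

\begin{example}\label{ex:infinite}
Suppose that $G=\hA^{\iso}$ has dimension $n\geq2$ and is not supersingular. We construct a $V$--module for which the locus $\{h^0\neq0\}$ is not a finite Boolean combination of basins.

Choose an isogeny $f\colon G_0\to G$ and a geometrically irreducible ample divisor $D_0\inc G_0$, with $G_0$ and $D_0$ defined over $\bF_Q$. For a prime $\ell>p^n$, the groups $G_0(\bF_{Q^\ell})$ and $G_0(\bF_Q)$ have the same $p$--primary part. Otherwise there would be a point $y$ of degree $\ell$ with $py\in G_0(\bF_Q)$, and its $\ell$ conjugates would lie in $y+G_0[p]$, which has at most $p^n$ points. Let $p^m$ kill this common $p$--primary part, and put $D=f(p^mD_0)$. The union of the sets $D_0(\bF_{Q^\ell})$ is dense in $D_0$ by the Lang--Weil estimates. So the periodic points are dense in $D$.

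Each $q^eD$ is an ample divisor on $G$. It has finite stabilizer, and since $n\geq2$ it lies in no translate of a proper abelian subvariety. By Theorem \ref{thm:diophantine}(1), it is not periodic. Hence the divisors $q^eD$ are distinct, and their union is dense in $G$.

Let $L$ be a high power of an ample line bundle on $\hA$. Since $\varphi^*L\otimes L^{-1}$ is then also a high power of an ample bundle, it has a section $\theta$ that vanishes on $D$ but not on all of $G$. Consider the $V$--module $(L,\theta)$, and let $Y\subsetneq G$ be the zero locus of $\theta|_G$. For a periodic point $\alpha\in G$, we have $h^0(L,\alpha)=0$ if the orbit of $\alpha$ meets $Y$, and $h^0(L,\alpha)=1$ otherwise.

Periodic points of the first kind are dense in each $q^eD$, and hence in $G$. Those of the second kind are dense as well. Indeed, let $Y'\supseteq Y$ be any divisor of $G$. By B\'ezout's theorem, $Y'$ contains $O(\ell^{2n-2})$ points of $G[\ell]$ as the prime $\ell$ grows. Orbits in $G[\ell]$ have at most $\ell$ elements. So for large $\ell$, one of the $\ell^{2n}$ points of $G[\ell]$ has an orbit that avoids $Y'$.

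A periodic point lies in $\Bas(S)$ if and only if it lies in $S$. Hence, on periodic points, a finite Boolean combination of basins agrees with a constructible set. A constructible subset of $G$ and its complement cannot both be dense, so $\{h^0\neq0\}$ is not such a combination.
\end{example}

\begin{example}\label{ex:gaps}
Let $0\leq i<g-r$. We construct a $V$--module with $h^i=0$ and $h^{i+1}=1$ at the origin.

The $V$--module of $\omega_A$ is $k(0)$. Since $H^\bullet(A,\cO_A)=\bigwedge^\bullet H^1(A,\cO_A)$, Serre duality gives $h^t(k(0),0)=\binom{r}{g-t}$. Choose $g$ very ample divisors on $\hA$ whose intersection $Z$ is finite and contains $0$ as a reduced point. Make $\cO_Z$ a $V$--module by taking the zero map on the summands away from $0$.

Let $P_\bullet$ be the Koszul resolution of $\cO_Z$ tensored with $L^{\otimes n}$, where $L$ is ample. As $Z$ is finite, this still resolves $\cO_Z$. For $n\gg0$, Serre vanishing gives $\Ext^t(P_a,\varphi^*P_b)=0$ for all $a,b$ and all $t>0$. So the structure map lifts to a chain map $P_\bullet\to\varphi^*P_\bullet$, and each $\cN_j=\coker(P_{j+1}\to P_j)$ becomes a $V$--module. Since $P_\bullet$ is minimal at $0$, we get $h^t(\cN_j,0)=\binom{r}{g-t-j}$ for all $t\geq0$. Now take $j=g-r-1-i$.
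\end{example}

\section{Non-vanishing for irregular varieties}

In this section, $X$ is a proper variety and $a\colon X\to A$ is a morphism. For an abelian subvariety $B\inc A$, we let $d_B$ be the dimension of the image of $X$ in $A/B$.

Let $X^+=\varprojlim Y$ be the absolute integral closure of $X$. Here $Y$ runs through the normalizations of $X$ in the finite extensions of $k(X)$ inside a fixed algebraic closure. Every finite surjective cover of such a $Y$ is dominated by another one.

\subsection{Coherent cohomology}

We use two theorems of Bhatt, which extend work of Hochster and Huneke \cite{HH92}.
\begin{itemize}
\item For a proper morphism of Noetherian $\bF_p$--schemes, the higher direct images of the structure sheaf are killed by a finite surjective cover of the source \cite[Theorem 1.5]{Bha12}.
\item If $L$ is ample on a proper variety $Z$ and $j<\dim Z$, then $H^j(Z,L^{-1})$ is killed by a finite surjective cover \cite[Theorem 1.6]{Bha12}.
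\end{itemize}

\begin{prop}\label{prop:plus}
The complex $\cF=Rp_{2*}(\cP|_{X^+\times\hA})$ on $\hA$ has no cohomology in degrees $<\dim a(X)$.
\end{prop}
\begin{proof}
Put $m=\dim a(X)$. Let $L$ be ample on $\hA$, and let $\widehat L=p_{1*}(\cP\otimes p_2^*L)$ be its Fourier--Mukai transform, a vector bundle on $A$. By base change and the projection formula,
\[ H^j(\hA,\cF\otimes L)=H^j(X^+,a^*\widehat L). \]
The pullback of $\widehat L$ along the isogeny $\hA\to A$ defined by $L$ is a direct sum of copies of $L^{-1}$ \cite[Proposition 3.11]{Muk81}. The map $a$ lifts through this isogeny on some finite cover of $X$. This gives $b\colon X^+\to\hA$, whose image $Z$ has dimension $m$, such that $a^*\widehat L$ is a direct sum of copies of $b^*L^{-1}$.

The first of Bhatt's theorems gives $R^jb_*\cO_{X^+}=0$ for $j>0$. The sheaf $b_*\cO_{X^+}$ is the integral closure of $\cO_Z$ in an algebraically closed field, so it is $\cO_{Z^+}$. By the second theorem, $H^j(X^+,b^*L^{-1})=H^j(Z^+,L^{-1})=0$ for $j<m$.

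Now let $j$ be minimal with $\cH^j(\cF)\neq0$. This quasi-coherent sheaf has a non-zero coherent subsheaf. So $H^j(\hA,\cF\otimes L)=H^0(\hA,\cH^j(\cF)\otimes L)$ is non-zero for some ample $L$, and therefore $j\geq m$.
\end{proof}

\begin{thm}\label{thm:coherent}
We have $H^j(X,\cO_X)\neq0$ for all $0\leq j\leq\dim a(X)$.
\end{thm}
\begin{proof}
Let $C^\bullet$ be the minimal free complex over $\cO_{\hA,0}$ that represents the stalk of $Rp_{2*}(\cP|_{X\times\hA})$. Its $j$--th term has rank $h^j(X,\cO_X)$. Suppose that $C^j=0$ for some $0<j\leq\dim a(X)$. Then $C^{<j}$ is a direct summand of $C^\bullet$. By Proposition \ref{prop:plus}, the pullback map $C^{<j}\to\cF_0$ is zero in the derived category. But applying $H^0(-\otimes^Lk)$ to it gives the isomorphism $H^0(X,\cO_X)\to H^0(X^+,\cO_{X^+})$ of one-dimensional spaces, a contradiction.
\end{proof}

\subsection{Cohomology along $\bZ_p$--towers}

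Let $Y$ be a proper variety and let $E$ be an $\bF_p$--local system on it. By Artin--Schreier theory, the natural map
\begin{equation}\label{eq:AS}
H^j(Y,E)\otimes_{\bF_p}k\longrightarrow H^j(Y,E\otimes_{\bF_p}\cO_Y)
\end{equation}
is injective, and its image is the part on which Frobenius is bijective. We therefore look for classes in \'etale cohomology.

Recall that $H=H^1(A,\bQ_p)$ has dimension $r$. For $B\inc A$, the restriction $H\to H^1(B,\bQ_p)$ is surjective with kernel $H^1(A/B,\bQ_p)$. Given a subspace $W\inc H$, write $W|_B$ for its image under this restriction, and set
\[ \rho(W)=\min_{B\inc A}\big(\dim W|_B+d_B\big). \]
The group $\Gamma=\Hom(W\cap H^1(A,\bZ_p),\bZ_p)$ is a quotient of $\pi_1(A,0)$, free over $\bZ_p$ of rank $w=\dim W$. Let $\Lambda=\bZ_p[[\Gamma]]\cong\bZ_p[[t_1,\dots,t_w]]$, with maximal ideal $\fm$ and augmentation ideal $I$. Put $\oL=\Lambda/p$.

Every $\Lambda$--module of finite length defines a local system on $A$. For a finitely generated $\Lambda$--module $E$ and a proper variety $Y$ over $A$, put
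\[ H^j(Y,E)=\varprojlim_\nu H^j(Y,E/\fm^\nu E). \]
By \eqref{eq:AS}, the groups $H^j(Y,\bF_p)$ are finite and vanish for $j>\dim Y$. So by the derived Nakayama lemma, $C_Y=R\varprojlim R\Gamma(Y,\Lambda/\fm^\nu)$ is a perfect complex of $\Lambda$--modules, and $H^j(Y,E)=H^j(C_Y\otimes^LE)$. Finally, put
\[ H^j_+(E)=\varinjlim_YH^j(Y,E), \]
where $Y$ runs through the covers defining $X^+$. Short exact sequences of modules give $\Lambda$--linear long exact sequences of these groups.

\begin{prop}\label{prop:tower}
If $A$ has no supersingular factor, then $H^j_+(\oL)=0$ for all $j<\rho(W)$.
\end{prop}
\begin{proof}
\emph{Step 1: comparison with the Poincar\'e bundle.} Let $R=k[[t_1,\dots,t_w]]$, which is faithfully flat over $\oL$. The sheaves $(\oL/\fm^\nu)\otimes_{\bF_p}\cO_A$ form a compatible system of line bundles on $A\times\Spec(R/\fm^\nu R)$. They are trivialized along the origin and trivial on the closed fibre. So they are pulled back from $\cP$ along a morphism $\iota\colon\Spec R\to\hA$ that sends the closed point to $0$.

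Let $E$ be a finitely generated $\oL$--module. Apply \eqref{eq:AS} to each $E/\fm^\nu E$ and pass to the limit. By the theorem on formal functions, we obtain an $R$--linear injection
\begin{equation}\label{eq:comparison}
H^j(Y,E)\otimes_{\oL}R\hookrightarrow H^j(Y\times\Spec R,\cP\otimes_{\oL}E),
\end{equation}
natural in $Y$.

\emph{Step 2: from primes to abelian subvarieties.} Let $\mu$ be the endomorphism of $\Spec R$ over $k$ induced by the $p$--th power map of $\Gamma$, that is, by $t_l\mapsto t_l^p$. By construction, $\iota\circ\mu=p\circ\iota$. The map $\mu$ is a homeomorphism, and it covers the absolute Frobenius of $\Spec\oL$.

Let $\fp$ be a prime of $\oL$, and let $\fq$ be a minimal prime over $\fp R$. By flatness, $\fq$ lies over $\fp$ and $\hgt\fq=\hgt\fp$. Since $\mu$ permutes the minimal primes over $\fp R$, the closure of $\iota(\fq)$ is a periodic subvariety through $0$. By Corollary \ref{cor:linear}, it is an abelian subvariety. So it equals $\widehat{A/B}$ for some $B\inc A$. We claim that
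\begin{equation}\label{eq:local}
\hgt\fp\geq\dim W|_B\qquad\text{and}\qquad H^j_+(\oL/\fp)_\fp=0\quad\text{for }j<d_B.
\end{equation}

Let $\Gamma_B$ be the maximal pro-$p$ quotient of $\pi_1(B,0)$. The composite $\Spec R\to\hA\to\widehat B$ factors through the map $\Spec k[[\Gamma_B]]\to\widehat B$ constructed as in Step 1. The tangent map of the latter is the injection $H^1(B,\bF_p)\otimes k\to H^1(B,\cO_B)$. Hence the ideal of $0\in\widehat B$ generates the augmentation ideal of $k[[\Gamma_B]]$. As $\Spec(R/\fq)$ maps to $0\in\widehat B$, we find that $\gamma-1\in\fq$ for all $\gamma$ in the image of $\Gamma_B\to\Gamma$. This image has rank $\dim W|_B$. For a suitable basis of $\Gamma$, the prime $\fq$ thus contains powers of $\dim W|_B$ of the variables $t_l$. This proves the inequality in \eqref{eq:local}.

Next, apply Proposition \ref{prop:plus} to $X\to A/B$ and take the stalk at the generic point $\iota(\fq)$ of $\widehat{A/B}$. After extending scalars, we get
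\[ \varinjlim_YH^j(Y\times\Spec k(\fq),\cP)=0\qquad\text{for }j<d_B. \]
The ring $R_\fq/\fp R_\fq$ has finite length, so the same holds with this ring in place of $k(\fq)$. Localizing \eqref{eq:comparison} at $\fq$ gives $H^j_+(\oL/\fp)\otimes_{\oL}R_\fq=0$ for $j<d_B$. Since $R_\fq$ is faithfully flat over $\oL_\fp$, this completes the proof of \eqref{eq:local}.

\emph{Step 3: acyclicity.} We argue as in the acyclicity lemma of Peskine and Szpiro. Let $j$ be minimal with $H^j_+(\oL)\neq0$, and let $\fp$ be an associated prime of this module. Choose $y_1,\dots,y_c\in\fp$ forming a regular system of parameters of $\oL_\fp$. Note that $H^\bullet_+(E)_\fp$ depends only on $E_\fp$.

The long exact sequences for multiplication by the $y_l$ give the following, by induction on $l$. The groups $H^\bullet_+(\oL/(y_1,\dots,y_l))_\fp$ vanish below degree $j-l$, and the one in degree $j-l$ is the submodule of $H^j_+(\oL)_\fp$ killed by $y_1,\dots,y_l$. Taking $l=c$, we see that $H^{j-c}_+(\oL/\fp)_\fp\neq0$. By \eqref{eq:local}, we conclude that $j\geq c+d_B\geq\dim W|_B+d_B\geq\rho(W)$.
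\end{proof}

\subsection{Cup products}

Proposition \ref{prop:tower} will give non-zero classes with unipotent coefficients. The following lemma lets us return to constant coefficients.

\begin{lem}\label{lem:weights}
Assume that $X$ is smooth and projective, and that the cup product map $\bigwedge^nW\to H^n(X,\bQ_p)$ is zero. Then for every finite-dimensional continuous unipotent $\bQ_p$--representation $E$ of $\Gamma$, the pullback $H^n(\Gamma,E)\to H^n(X,E)$ is zero.
\end{lem}
\begin{proof}
We first construct a Frobenius element. Spread $X$, $A$ and $a$ out to smooth projective families over a normal integral $\bF_p$--scheme of finite type, with function field $K\inc k$. The higher direct images of $\bZ_p$ under proper maps are constructible and commute with base change \cite[Expos\'e VI]{SGA5}. After shrinking the base, they are therefore lisse. Lift the Frobenius at a closed point, with residue field $\bF_Q$, to the absolute Galois group of $K$, and then to an automorphism $\sigma$ of $k$.

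The $\bQ_p$--cohomology of the closed fibre is the slope zero part of its crystalline cohomology \cite[II.5]{Ill79}. So by \cite{KM74}, the action of $\sigma$ on $H^n(X,\bQ_p)$ is pure of weight $n$: its eigenvalues are algebraic numbers with all complex absolute values equal to $Q^{n/2}$. Likewise, $H$ is pure of weight $1$.

Let $\Gamma_A\inc H^\vee$ be the maximal pro-$p$ quotient of $\pi_1(A,0)$. Put $P=\Sym(H^\vee)$, with irrelevant ideal $\fn$. Through the logarithm, unipotent representations of $\Gamma_A$ are the same as finite-dimensional $P$--modules killed by a power of $\fn$. Their continuous cohomology is computed by the Koszul complex $\bigwedge^\bullet H\otimes E$. Inflation from $\Gamma$ is induced by the inclusion $\bigwedge^\bullet W\otimes E\inc\bigwedge^\bullet H\otimes E$.

Let $J$ be the kernel of $\bigwedge^nH\to H^n(X,\bQ_p)$. It is stable under $\sigma$ and contains $\bigwedge^nW$. So it suffices to show that every Koszul cocycle in $J\otimes E$ pulls back to zero on $X$. Such cocycles correspond to $P$--linear maps $M\to E$, where $M$ is the cokernel of the composite
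\[ \textstyle\bigwedge^{n+1}H^\vee\otimes P\longrightarrow\bigwedge^nH^\vee\otimes P\longrightarrow J^\vee\otimes P \]
of the Koszul differential and the restriction. Hence it is enough to treat the universal cocycle, with coefficients in $M_\nu=M/\fn^\nu M$ for $\nu\geq1$. Let $\xi\in H^n(X,M_\nu)$ be the pullback of its class.

The construction of $M_\nu$ is canonical in $H$ and $J$. So the local system $M_\nu$ is $\sigma$--equivariant, and $\xi$ is fixed by $\sigma$. We have $M_1=J^\vee$. The image of $\xi$ in $H^n(X,M_1)=\Hom(J,H^n(X,\bQ_p))$ is the cup product map, which is zero. Thus $\xi$ lies in the image of $H^n(X,\fn M_\nu)$.

The local system $\fn M_\nu$ is filtered by constant systems that are quotients of $J^\vee\otimes\Sym^lH^\vee$ with $l\geq1$. These have weight $-n-l$. Hence $\sigma$ has only negative weights on $H^n(X,\fn M_\nu)$, and so it does not have the eigenvalue $1$ on the image of this group. Therefore $\xi=0$.
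\end{proof}

\begin{prop}\label{prop:cup}
Let $X$ be a proper variety, let $a\colon X\to A$ be a morphism and let $W\inc H$. Then the cup product map $\bigwedge^nW\to H^n(X,\bQ_p)$ is non-zero for $0\leq n\leq\rho(W)$.
\end{prop}
\begin{proof}
Dividing $A$ by its largest supersingular abelian subvariety does not change $H$ and does not decrease $\rho(W)$. Replacing $X$ by an alteration does not change the numbers $d_B$. By \cite{dJ96}, we may therefore assume that $X$ is smooth and projective and that $A$ has no supersingular factor.

Break a finite free resolution of $\Omega_0=\Lambda/I=\bZ_p$ into short exact sequences
\[ 0\to\Omega_{j+1}\to\Lambda^{b_j}\to\Omega_j\to0. \]
The connecting maps send $1\in H^0(\Gamma,\bZ_p)$ to a class in $H^n(\Gamma,\Omega_n)$, which plays the role of Hochster's canonical element. Let $u\in H^n(X,\Omega_n)$ be its pullback. By $\Lambda$--linearity, $Iu=0$.

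The modules $\Omega_j$ have no $p$--torsion, so the sequences stay exact modulo $p^\nu$. By Proposition \ref{prop:tower} and d\'evissage, $H^j_+(\Lambda/p^\nu)=0$ for $j<n$. So the composite of the connecting maps
\[ \bZ/p^\nu=H^0_+(\Omega_0/p^\nu)\to H^1_+(\Omega_1/p^\nu)\to\dots\to H^n_+(\Omega_n/p^\nu) \]
is injective. It sends $1$ to the image of $u$. As $\nu$ is arbitrary, $u$ has infinite order, and its annihilator is exactly $I$.

Represent $C_X$ by a finite free complex. Then $u$ is a non-zero cohomology class of the complex $(C_X\otimes\Omega_n)_I$ of finitely generated modules over the local ring $\Lambda_I$. Apply Krull's intersection theorem to the module of $n$--cochains modulo coboundaries. It shows that $u$ stays non-zero in $H^n(X,\Omega_n/I^\nu\Omega_n)_I$ for some $\nu$. This group is $H^n(X,E)$ for the unipotent representation $E=(\Omega_n/I^\nu\Omega_n)[1/p]$. So $H^n(\Gamma,E)\to H^n(X,E)$ is non-zero, and we conclude by Lemma \ref{lem:weights}.
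\end{proof}

\begin{rem}
The range in Proposition \ref{prop:cup} is exact. Suppose that $n>\dim W|_B+d_B$ for some $B$. Then $\bigwedge^nW$ is spanned by products with more than $d_B$ factors from $H^1(A/B,\bQ_p)$. The product of these factors vanishes on the image of $X$ in $A/B$, which by \eqref{eq:AS} has no $p$--adic cohomology above degree $d_B$.
\end{rem}

\subsection{The lower bounds}

We can now finish the proof of Theorem \ref{thmC}.

\begin{thm}\label{thm:bounds}
Let $X$ be a normal proper variety of dimension $d$, let $A=\Alb(X)$ and let $\rho=\rho(X)$. Then for $1\leq j\leq\rho$,
\[ \dim_{\bF_p}H^j(X,\bF_p)\ \geq\ \dim_{\bQ_p}H^j(X,\bQ_p)\ \geq\ \binom{\rho}{j}+(r-\rho)\binom{\rho-1}{j-1}. \]
In particular, if $\rho=d$, then $\dim S^0(X,\omega_X)\geq r-d+1\geq1$.
\end{thm}
\begin{proof}
The first inequality is the universal coefficient theorem. For the second, note that $\rho=\rho(H)\leq r$, and that $d_B\geq1$ for $B\neq A$ because $a(X)$ generates $A$.

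There are only countably many abelian subvarieties of $A$. By Baire's theorem, we can choose a subspace $W'\inc H$ of dimension $\rho-1$ such that $\dim W'|_B=\min(\rho-1,r(B))$ for all $B$. Let $W''$ be a complement of $W'$ in $H$. For $0\neq v\in W''$, put $W=W'\oplus\bQ_pv$. Then $\dim W=\rho$, and for $B\neq A$ we have
\[ \dim W|_B+d_B\geq\min\big(\rho-1+d_B,\ r(B)+d_B\big)\geq\rho. \]
So $\rho(W)=\rho$. By Proposition \ref{prop:cup}, the line $\bigwedge^{\rho-1}W'\wedge v$ has non-zero image in $H^\rho(X,\bQ_p)$.

It follows that the graded map of $\bigwedge^\bullet W'$--modules
\[ \textstyle\bigwedge^\bullet W'\otimes(\bQ_p\oplus W'')\longrightarrow H^\bullet(X,\bQ_p) \]
is injective on the socle $\bigwedge^{\rho-1}W'\otimes(\bQ_p\oplus W'')$. Hence it is injective. In degree $j$, its source has dimension
\[ \binom{\rho-1}{j}+(r-\rho+1)\binom{\rho-1}{j-1}=\binom{\rho}{j}+(r-\rho)\binom{\rho-1}{j-1}. \]
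Finally, Serre duality exchanges the Cartier operator on $H^0(X,\omega_X)$ with the Frobenius on $H^d(X,\cO_X)$. So $\dim S^0(X,\omega_X)=\dim H^d(X,\bF_p)$ by \eqref{eq:AS}.
\end{proof}

\begin{rem}\label{rem:rho}
Suppose that $X$ has a morphism to an ordinary abelian variety $A'$ that is generically finite onto its image. Up to translation, it factors through a homomorphism $f\colon\Alb(X)\to A'$. For each $B\inc\Alb(X)$, the abelian variety $f(B)$ is ordinary, so $\dim f(B)\leq r(B)$. The image of $X$ in $A'/f(B)$ has dimension at most $d_B$. Hence $d\leq r(B)+d_B$ for all $B$, and $\rho(X)=d$.

This applies to the product of an ordinary curve of genus $r-\rho+1$ and an ordinary abelian variety of dimension $\rho-1$. By the K\"unneth formula, all the inequalities of Theorem \ref{thm:bounds} for $H^j$ are then equalities, which proves the sharpness asserted in Theorem \ref{thmC}. Lastly, an abelian variety of dimension $d$ and $p$--rank $d-1$ has $\rho=d-1$ and $S^0=0$. So the hypothesis $\rho=d$ cannot be relaxed to $\rho\geq d-1$ if one wants $S^0(X,\omega_X)\neq0$.
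\end{rem}

\begin{thebibliography}{CGSZ21}

\bibitem[Bau23]{Bau23} J.~Baudin, \emph{Duality between Cartier crystals and perverse $\bF_p$-sheaves, and application to generic vanishing}, arXiv:2306.05378.

\bibitem[Bau25a]{Bau25a} J.~Baudin, \emph{Generic vanishing theory in positive characteristic}, arXiv:2507.00771.

\bibitem[Bau25b]{Bau25b} J.~Baudin, \emph{On the Euler characteristic of weakly ordinary varieties of maximal Albanese dimension}, arXiv:2507.01797.

\bibitem[Bau25c]{Bau25c} J.~Baudin, \emph{Effective characterization of ordinary abelian varieties, and beyond}, arXiv:2510.19706.

\bibitem[Bha12]{Bha12} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012).

\bibitem[BSS18]{BSS18} B.~Bhatt, C.~Schnell and P.~Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. 24 (2018).

\bibitem[Cat91]{Cat91} F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. 104 (1991).

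\bibitem[CGSZ21]{CGSZ21} P.~Corvaja, D.~Ghioca, T.~Scanlon and U.~Zannier, \emph{The dynamical Mordell--Lang conjecture for endomorphisms of semiabelian varieties defined over fields of positive characteristic}, J. Inst. Math. Jussieu 20 (2021).

\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[Eve84]{Eve84} J.-H.~Evertse, \emph{On sums of $S$-units and linear recurrences}, Compos. Math. 53 (1984).

\bibitem[Fak03]{Fak03} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).

\bibitem[Fil18]{Fil18} S.~Filipazzi, \emph{Generic vanishing fails for surfaces in positive characteristic}, Boll. Unione Mat. Ital. 11 (2018).

\bibitem[GL87]{GL87} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

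\bibitem[GL91]{GL91} M.~Green and R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).

\bibitem[GOSS20]{GOSS20} D.~Ghioca, A.~Ostafe, S.~Saleh and I.~E.~Shparlinski, \emph{A sparsity result for the dynamical Mordell--Lang conjecture in positive characteristic}, arXiv:2012.13711.

\bibitem[Hac04]{Hac04} C.~D.~Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004).

\bibitem[HH92]{HH92} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992).

\bibitem[HP16]{HP16} C.~D.~Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. 138 (2016).

\bibitem[HP22]{HP22} C.~D.~Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the geometry of theta divisors}, Boll. Unione Mat. Ital. 15 (2022).

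\bibitem[Hru96]{Hru96} E.~Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Ill79]{Ill79} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[KM74]{KM74} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem[MS04]{MS04} R.~Moosa and T.~Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. 126 (2004).

\bibitem[Muk81]{Muk81} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[PR04]{PR04} R.~Pink and D.~Roessler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. 13 (2004).

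\bibitem[SGA5]{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, Springer, 1977.

\bibitem[Sim93]{Sim93} C.~Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\end{thebibliography}

\end{document}
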